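\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Hil}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Simultaneous approximation of the $L^2$ norm\\ on many Hilbert balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
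We study how well a norm built from $n$ function values can approximate the $L^2$ norm on the convex hull of the unit balls of $J$ reproducing kernel Hilbert spaces with bounded kernels. When cancellation between the components is at most polynomial in $J$, the optimal worst-case additive error has order $(\log J)^2/n$, whatever the dimensions of the spaces. The case $J=1$ is the linear-size sparsification behind the sharp bound on sampling numbers, and the case of rank-one kernels is a restricted isometry theorem. As a consequence, one set of $O(N(\log\log N)^2)$ points on the $d$-dimensional torus discretizes the $L^2$ norm for every lower set of $N$ frequencies. The same set is nearly optimal for all translation-invariant kernels with monotone spectrum.
\end{abstract}

\section{Introduction}

Let $\PP$ be a probability measure on a set $\X$. Nodes $x_1,\dots,x_n\in\X$ and weights $w_i\ge0$ define a sampling operator $\Phi f=(\sqrt{w_i}f(x_i))_{i\le n}$ and a semi-norm
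\[
\|f\|_\Phi^2:=\sum_{i=1}^n w_i|f(x_i)|^2 .
\]
How well this semi-norm controls the norm of $L^2=L^2(\PP)$ on a class $\F$ is measured by
\[
R_\Phi(\eps;\F):=\sup\big\{\|f\|_{L^2}^2\;\big|\; f\in\F,\ \|f\|_\Phi\le\eps\big\}.
\]
Amini and Wainwright \cite{AW} studied this quantity for the unit ball of a reproducing kernel Hilbert space (RKHS) with eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$. Their benchmark was the bound $\eps^2+\sigma_{n+1}$ attained by Fourier truncation. They showed that the uniform grid on an interval comes close to it for a whole family of kernels.

For a single known kernel the problem is now well understood. After the work in \cite{KU,NSU}, Dolbeault, Krieg and Ullrich \cite{DKU} proved that $O(N)$ suitable nodes give
\begin{equation}\label{eq:dku}
R_\Phi(0)\;\lesssim\;\frac1N\sum_{k>N}\sigma_k ;
\end{equation}
see \cite{CDKU} for a constructive version. These results rest on the Kadison--Singer theorem \cite{MSS} or on the sparsification theorem of Batson, Spielman and Srivastava \cite{BSS}. Unlike the uniform grid, the nodes are computed from the kernel. Yet the kernel is often unknown when the nodes are chosen: one does not know which variables matter, or how smooth the function is in each.

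This paper asks what it costs to serve many kernels with one set of nodes. We take $J$ kernels bounded by one, and consider the convex hull of their unit balls. This is the basic class of multiple kernel learning \cite{KY}. Let $\F_J$ be the part of this hull in which the components do not cancel excessively (see \eqref{eq:FJ}); it is the whole hull if the spaces are orthogonal in $L^2$. We prove that there is a sampling operator with
\begin{equation}\label{eq:headline}
R_\Phi(\eps;\F_J)\;\le\;4\eps^2+C\,\frac{\log^2(2J)}{n},
\end{equation}
and that the last term cannot be improved in general.

Two extreme cases were known. For $J=1$, the bound is the sparsification theorem behind \eqref{eq:dku}. For kernels of rank one it is a restricted isometry statement. For flat orthogonal transforms, the bounds of \cite{RV,Bou,HR} were recently improved to two logarithms by Burstein, Iosevich and Krause \cite{BIK}. Neither method covers the general case. Restricted isometry arguments use independent random nodes, which lose a factor $\log n$ already for $J=1$. Kadison--Singer theorems for direct sums \cite{Kat} lose the logarithm of the number of Hilbert spaces involved, and the hull involves exponentially many in $J$.

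One problem to which \eqref{eq:headline} applies is to find a multivariate substitute for the uniform grid. Here one wants a single set of points on the torus that discretizes the $L^2$ norm of trigonometric polynomials for every lower set of $N$ frequencies. For boxes, Temlyakov \cite{Tem} showed that $O(N)$ points suffice. For general lower sets in fixed dimension $d$, Dai, Prymak, Shadrin, Temlyakov and Tikhonov \cite{DPSTT} give $O(N\log^{d-1}N)$ points, and \cite{BIK} yields $O(N\log^2N)$. These are the best bounds we know of. We obtain $O(N(\log\log N)^2)$.

A second problem is recovery under unknown anisotropy. For Sobolev-type classes, Adcock and Gupta \cite{AG} solved it with an oversampling factor $\log^3n\,\log\log n$, using random nodes. We give one set of nodes and one estimator with oversampling $(\log\log n)^2$, valid for all kernels with monotone spectrum.

Section~\ref{sec:back} fixes the setting. Section~\ref{sec:main} states the upper and lower bounds and derives their consequences. Section~\ref{sec:proof} proves the upper bound, and the remaining proofs are in the appendices.

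\paragraph{Notation:} The letter $C$ denotes a universal constant whose value may change from line to line. We write $[m]=\{1,\dots,m\}$, $e_a$ for a coordinate vector, and $A\preceq B$ if $B-A$ is positive semidefinite. Scalar functions act on vectors coordinatewise. When all weights equal $1/n$, we write $\|f\|_n$ for $\|f\|_\Phi$.

\section{Background}\label{sec:back}

\subsection{Sums of Hilbert spaces}

Let $\K_1,\dots,\K_J$ be measurable positive semidefinite kernels on $\X$, with separable RKHSs $\Hil_1,\dots,\Hil_J$, such that
\begin{equation}\label{eq:bounded}
\K_j(x,x)\le1\qquad\text{for all $x\in\X$ and $j\in[J]$.}
\end{equation}
Equivalently, $|g(x)|\le\|g\|_{\Hil_j}$ for $g\in\Hil_j$. A function lies in the convex hull of the unit balls if and only if it can be written as $f=\sum_jf_j$ with $\sum_j\|f_j\|_{\Hil_j}\le1$. We set
\begin{equation}\label{eq:FJ}
\F_J:=\Big\{f=\sum_jf_j\;\Big|\;\sum_j\|f_j\|_{\Hil_j}\le1,\ \ \sum_j\|f_j\|_{L^2}^2\le J\|f\|_{L^2}^2\Big\}.
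\end{equation}
The factor $J$ could be replaced by any fixed power of $J$. Functions are real-valued unless stated otherwise.

\subsection{Examples}

The normalization \eqref{eq:bounded} absorbs the dimension of each space, as the following examples show.

\begin{example}[Finite-dimensional blocks]\label{ex:block}
Let $V_j\subset L^2$ be a subspace on which $|g(x)|^2\le N_j\|g\|_{L^2}^2$. The norm $\|g\|_{\Hil_j}^2=N_j\|g\|_{L^2}^2$ satisfies \eqref{eq:bounded}. For a span of characters one can take $N_j=\dim V_j$. \hfill$\diamondsuit$
\end{example}

\begin{example}[Truncated Mercer kernels]\label{ex:mercer}
Let $\Hil$ have the kernel $\sum_k\sigma_k\psi_k(x)\psi_k(y)$, where the $\psi_k$ are orthonormal and $|\psi_k|\le C_\psi$. For $0<\lambda\le\sigma_1$ put $\mathcal N(\lambda):=\sum_k\min\{1,\sigma_k/\lambda\}$. The kernel
\[
\frac1{C_\psi^2\,\mathcal N(\lambda)}\sum_k\min\{1,\sigma_k/\lambda\}\,\psi_k(x)\psi_k(y)
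\]
satisfies \eqref{eq:bounded}. The squared norm of $g$ in its RKHS is at most $C_\psi^2\mathcal N(\lambda)(\|g\|_{L^2}^2+\lambda\|g\|_\Hil^2)$. \hfill$\diamondsuit$
\end{example}

\section{Main result and some consequences}\label{sec:main}

\subsection{General upper and lower bounds}

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:bounded}, and let $N\ge1$ and $\eta,\delta\in(0,1]$.
\begin{itemize}
\item[(a)] If $n\ge C\eta^{-5}N\log(2J)\log(2J/\delta)$, there are $n$ nodes and nonnegative weights with $\sum_iw_i\le2$ such that, for every $f=\sum_jf_j$ with $f_j\in\Hil_j$,
\begin{equation}\label{eq:main}
\big|\|f\|_\Phi^2-\|f\|_{L^2}^2\big|\le\eta\Big\{\|f\|_{L^2}^2+\delta\sum_j\|f_j\|_{L^2}^2+\frac1N\Big(\sum_j\|f_j\|_{\Hil_j}\Big)^2\Big\}.
\end{equation}
\item[(b)] If $n\ge C\eta^{-5}N\log(2J)\log\big(2J\log(en)/\delta\big)$, then \eqref{eq:main} can be achieved with all weights equal to $1/n$.
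\end{itemize}
\end{theorem}

Taking $\eta=1/2$ and $\delta=1/(2J)$ gives \eqref{eq:headline}. (If $n<C\log^2(2J)$, that bound is trivial.) The next result shows that both logarithms are needed.

\begin{theorem}\label{thm:lower}
There are universal constants $c_0>0$ and $J_0$ with the following property. For all $n\ge J\ge J_0$ there are a finite probability space and $J$ kernels satisfying \eqref{eq:bounded} such that every sampling operator with $n$ nodes has
\[
R_\Phi(0;\F_J)\ge c_0\,\frac{\log^2J}{n}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. It adapts to arbitrary nodes the second moment argument that B{\l}asiok, Lopatto, Luh, Marcinek and Rao \cite{BLLMR} gave for random ones.

\paragraph{Remark (a):} Since $\sum_j\|f_j\|_{L^2}^2\le(\sum_j\|f_j\|_{\Hil_j})^2$, the choice $\delta=1/N$ covers the entire convex hull with no condition on cancellation. The second logarithm then becomes $\log(2JN)$.

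\paragraph{Remark (b):} Upper bounds on $R_\Phi$ lose only a constant if equal weights are required. Repeating the node $x_i$ of part (a) $\lceil nw_i\rceil$ times gives $n'\le3n$ nodes with $\|f\|_\Phi^2\le3\|f\|_{n'}^2$.

\paragraph{Remark (c):} Theorem~\ref{thm:upper} also holds for complex kernels. The real and imaginary parts of $f_j$ lie in the RKHS of $\operatorname{Re}\K_j$, with norms at most $\|f_j\|_{\Hil_j}$. It suffices to apply the theorem to each part with $2N$ in place of $N$.

\subsection{Some illustrative examples}

\subsubsection{Restricted isometry for blocks of any size}

\begin{corollary}\label{cor:block}
Let the spaces $V_1,\dots,V_J$ of Example~\ref{ex:block} be mutually orthogonal, and let $N\ge1$. There is a sampling operator with at most $CN\log^2(2J)$ nodes such that
\[
\tfrac12\|f\|_{L^2}^2\le\|f\|_\Phi^2\le\tfrac32\|f\|_{L^2}^2
\]
for all $f\in\bigoplus_{j\in S}V_j$ and all $S\subset[J]$ with $\sum_{j\in S}N_j\le N$.
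\end{corollary}

Indeed, $(\sum_j\|f_j\|_{\Hil_j})^2\le N\|f\|_{L^2}^2$ by the Cauchy--Schwarz inequality, so we may take $\eta=1/6$ and $\delta=1$. The oversampling factor does not depend on $N$ or on the sizes of the blocks.

\subsubsection{Sparse additive models}

Let $\Hil$ be as in Example~\ref{ex:mercer}, with eigenfunctions of mean zero. Consider the sparse additive model of \cite{RWY}: functions $f=\sum_{j\le J}f_j(x^{(j)})$ of $J$ independent variables with law $\PP$, where $f_j\in\Hil$ and at most $r$ of the $f_j$ are nonzero.

\begin{corollary}\label{cor:add}
For $0<\lambda\le\sigma_1$ there is a sampling operator with at most $CC_\psi^2\,r\,\mathcal N(\lambda)\log^2(2J)$ nodes such that all these functions satisfy
\[
\|f\|_{L^2}^2\le2\|f\|_\Phi^2+\lambda\sum_j\|f_j\|_\Hil^2 .
\]
\end{corollary}

To see this, place the kernel of Example~\ref{ex:mercer} in each variable. The components are orthogonal, and we take $N=C_\psi^2r\mathcal N(\lambda)$, $\eta=1/6$ and $\delta=1$. For $\sigma_k\asymp k^{-\alpha}$ with $\alpha>1$, the corollary gives $\lambda\asymp(r\log^2(2J)/n)^\alpha$, with no logarithm of $n$.

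\subsubsection{Fourier-type kernels in several variables}

Let $\PP$ be uniform on the torus $[0,1)^d$. A set $\Lambda\subset\Z^d$ is \emph{lower} if, together with each $k$, it contains every $l$ whose coordinates $l_i$ lie between $0$ and $k_i$. Write $T(\Lambda)$ for the trigonometric polynomials with frequencies in $\Lambda$.

Call a summable $\zeta:\Z^d\to[0,\infty)$ \emph{monotone} if all the sets $\{\zeta>t\}$ are lower. Let $\Hil_\zeta$ be the RKHS of $\sum_k\zeta_ke^{2\pi\mathrm i k\cdot(x-y)}$. Its eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$ are the rearranged $\zeta_k$. This family includes the periodic Sobolev spaces of isotropic, anisotropic and mixed smoothness that embed in the continuous functions.

\begin{corollary}\label{cor:fourier}
Let $d,N\ge1$ be integers and $n\ge CNd^2\log^2(d\log 8N)$. There is a single set of $n$ points such that
\begin{equation}\label{eq:fourier}
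\big|\|f\|_n^2-\|f\|_{L^2}^2\big|\le\tfrac12\big(\|f\|_{L^2}^2+\lambda\|f\|_{\Hil_\zeta}^2\big)
\end{equation}
for every monotone $\zeta$, every $\lambda>0$ with $\sum_k\min\{1,\zeta_k/\lambda\}\le2N$, and every $f\in\Hil_\zeta$.
\end{corollary}

The proof is in Appendix~\ref{app:fourier}. We draw three conclusions.

First, take for $\zeta$ the indicator of a lower set and let $\lambda\to0$. Then
\begin{equation}\label{eq:mz}
\tfrac12\|f\|_{L^2}^2\le\|f\|_n^2\le\tfrac32\|f\|_{L^2}^2\quad\text{for all $f\in T(\Lambda)$, $\Lambda$ lower, $|\Lambda|\le2N$.}
\end{equation}

Second, any $\lambda>N^{-1}\sum_{k>N}\sigma_k$ is admissible. Hence on the unit ball of every $\Hil_\zeta$,
\[
R_\Phi(\eps)\le2\eps^2+\frac1N\sum_{k>N}\sigma_k .
\]
This is the bound \eqref{eq:dku}, attained by nodes that do not depend on the kernel.

Third, the estimator need not depend on the kernel either. Let $\widehat f$ minimize $\|f-g\|_n$ over the union of the spaces $T(\Lambda)$ with $\Lambda$ lower and $|\Lambda|\le N$. A union of two lower sets is lower. So \eqref{eq:mz} gives, for every $g$ in this union,
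\[
\|f-\widehat f\|_{L^2}\le\|f-g\|_{L^2}+2\sqrt2\,\|f-g\|_n .
\]
Let $g$ be the projection of $f$ onto the frequencies $\{\zeta>\sigma_{N+1}\}$, and apply \eqref{eq:fourier} to $f-g$. We obtain
\[
\|f-\widehat f\|_{L^2}^2\le C\Big(\sigma_{N+1}+\frac1N\sum_{k>N}\sigma_k\Big)\|f\|_{\Hil_\zeta}^2\qquad\text{for all monotone $\zeta$.}
\]
No $n$ linear measurements do better than $\sigma_{n+1}$, even when $\zeta$ is known. For $\sigma_k\asymp k^{-\alpha}\log^\beta k$ with $\alpha>1$, the loss is at most of order $(\log\log n)^{2\alpha}$.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:proof}

We reduce the theorem to two discrepancy bounds by repeatedly discarding nodes, in the manner of \cite{RR}. To prove those bounds, we encode each level of a function by a greedy algorithm. This step is related to the $p$-norm perceptron \cite{GLS} and to the descent method of \cite{BIK}.

Locating one node among $m$ would cost $\log m$, and the main task is to avoid this cost. Nodes that interact through large kernel entries form connected clusters. We count these and apply the local lemma, as Bilu and Linial \cite{BL} did for graphs. Matrices with small entries were treated by Bourgain and Tzafriri \cite{BT}. Here the nodes affected by small entries are placed in a container determined by a sparse sample, an idea that goes back to Kleitman and Winston \cite{KW}.

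\subsection{Two discrepancy bounds}

Let $B\ge2$, and let $A_1,\dots,A_J$ be symmetric $m\times m$ matrices with
\begin{equation}\label{eq:A}
I\preceq A_j\preceq BI,\qquad [A_j]_{ii}\le2 .
\end{equation}
Let $\Theta$ be the set of probability vectors in $\R^J$ whose entries are multiples of $1/(2J)$, so that $|\Theta|\le8^J$. Put $A_\theta:=\sum_j\theta_jA_j$, and likewise for other families of matrices. Define
\[
E(v):=\min_{\theta\in\Theta}v^TA_\theta^{-1}v,\qquad v\in\R^m .
\]
Note that $\|v\|_\infty^2\le2E(v)$.

Suppose that $A_j=K_j+I$ with $K_j\succeq0$, and that $v=\sum_jK_j^{1/2}\beta_j$. Let $b=\sum_j\|\beta_j\|_2$. Some $\theta\in\Theta$ has $\theta_j\ge\|\beta_j\|_2/(2b)$ for all $j$. For this $\theta$, the Cauchy--Schwarz inequality gives $\ip vh^2\le2b^2\,h^TA_\theta h$ for all $h$. Therefore
\begin{equation}\label{eq:E}
E(v)\le2\Big(\sum_j\|\beta_j\|_2\Big)^2 .
\end{equation}

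\begin{proposition}\label{prop:sign}
Let $\eta\in(0,1/8]$, let $L\ge1$ be an integer, and put $\Gamma=JBL/\eta$. There is $\xi\in\{\pm1\}^m$, with $\sum_i\xi_i=0$ if $m$ is even, such that for all $v\in\R^m$ and $T>0$,
\[
\Big|\sum_i\xi_i\min\{v_i^2,T^2\}\Big|\le C\Big\{\eta\|v\|_2^2+\frac{\log(2J)\log\Gamma}{\eta^3}E(v)+\frac{4^{-L}mT^2}\eta\Big\}.
\]
\end{proposition}

\begin{proposition}\label{prop:frac}
Let $\eta\in(0,1/8]$. There is $\xi\in[-1,1]^m$, with at least half of its coordinates in $\{\pm1\}$, such that for all $v\in\R^m$,
\[
\Big|\sum_i\xi_iv_i^2\Big|\le C\Big\{\eta\|v\|_2^2+\frac{\log(2J)\log(JB/\eta)}{\eta^3}E(v)\Big\}.
\]
\end{proposition}

\subsection{From discrepancy to sampling}

After adjoining one kernel, we may assume that $J\ge2$ and $\K_J\equiv1$. Equip $\Hil_j$ with the norm
\[
\|g\|_j^2:=\|g\|_{\Hil_j}^2+\frac{\delta N}J\|g\|_{L^2}^2 .
\]
Let $\|f\|_*$ be the infimum of $\sum_j\|f_j\|_j$ over all decompositions of $f$, and put $\Q(f):=\|f\|_{L^2}^2+\|f\|_*^2/N$. Then $\Q(f)$ is at most twice the expression in braces in \eqref{eq:main}, and $\Q(1)\le3$.

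Call a measure $\mu$ \emph{$\gamma$-accurate} if $|\int f^2d\mu-\|f\|_{L^2}^2|\le\gamma\Q(f)$ for all $f\in\sum_j\Hil_j$. It suffices to find an $(\eta/3)$-accurate measure with at most $n$ atoms, and with $n$ atoms of weight $1/n$ in part (b). Any $\frac13$-accurate measure has mass at most $2$, and it satisfies
\begin{equation}\label{eq:bessel}
\int f^2d\mu\le2\Q(f),\qquad \int g^2d\mu\le\frac{3J}{\delta N}\|g\|_j^2\quad\text{for $g\in\Hil_j$.}
\end{equation}

We start from the empirical measure of $m$ independent samples. On the Hilbert direct sum of the $\Hil_j$, the evaluation functionals have squared norm at most $J$. So the empirical and true second moment operators differ by at most $J/\sqrt m$ in expected Hilbert--Schmidt norm. Hence some sample is $(\eta/6)$-accurate if $m$ is large.

\paragraph{Part (a).} Put $\ell_0=\log(2J)\log(2J/\delta)$. Let $\mu=\sum_iw_i\delta_{x_i}$ be $\frac13$-accurate with $m>n$ atoms, and write $m=\varrho N\ell_0$. The set $\mathcal I$ of atoms with $w_i\le4/m$ has at least $m/2$ elements. Define
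\[
T_jg:=\big(\sqrt{mw_i/4}\;g(x_i)\big)_{i\in\mathcal I},\qquad g\in(\Hil_j,\|\cdot\|_j).
\]
By \eqref{eq:bounded} and \eqref{eq:bessel}, the matrices $A_j=T_jT_j^*+I$ satisfy \eqref{eq:A} with $B=2+3Jm/(\delta N)$. By \eqref{eq:E}, the vector $v=(\sqrt{mw_i/4}\,f(x_i))_{i\in\mathcal I}$ has $E(v)\le2N\Q(f)$.

Apply Proposition~\ref{prop:frac} with parameter $\varrho^{-1/5}$. For $i\in\mathcal I$, replace $w_i$ by $(1+\xi_i)w_i$. After changing the sign of $\xi$ if necessary, this removes at least $m/8$ atoms. Since $\log(JB\varrho^{1/5})\le C\log(2J/\delta)\log\varrho$, the accuracy worsens by at most
\begin{equation}\label{eq:step}
C\big(\varrho^{-1/5}+\varrho^{-2/5}\log\varrho\big)\le C\varrho^{-1/5}.
\end{equation}
Repeat until at most $n$ atoms remain. The values of $\varrho$ decrease geometrically and all exceed $n/(N\ell_0)$. So the total loss is at most $C(N\ell_0/n)^{1/5}$, which is at most $\eta/6$ by the assumption on $n$. In particular, every intermediate measure is $\frac13$-accurate.

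\paragraph{Part (b).} Put $\ell_0=\log(2J)\log(2J\log(en)/\delta)$. Start from $2^kn$ samples, counting repeated points as separate atoms. When there are $m=\varrho N\ell_0$ atoms of weight $1/m$, define $A_j$ and $B$ as above with $T_jg=(g(x_i))_{i\le m}$. Apply Proposition~\ref{prop:sign} with parameter $\varrho^{-1/5}$, with $L=\lceil\log m\rceil$, and with $T^2=2E(v)$. The truncation is then inactive, and $4^{-L}m\le1$.

Keep the $m/2$ atoms with $\xi_i=1$ and double their weights. Since $m\le n\varrho$, we have $L\le\log(en)+\log\varrho$. So the loss is again bounded by \eqref{eq:step}, and we conclude as in part (a). \qed

\subsection{Proof of Proposition~\ref{prop:sign}}

Throughout this subsection,
\[
p:=\lceil\log(2J)\rceil,\qquad s:=2JL^2,\qquad \Delta:=JB^2s^2,\qquad R:=100L .
\]

\paragraph{Step 1: choosing signs.} A \emph{test} is a vector $y\in[0,1]^m$ together with a cost $\ell\ge0$. The following lemma is proved in Appendix~\ref{app:prob}.

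\begin{lemma}\label{lem:lll}
Suppose that a countable family of tests satisfies $\sum_{y:\,y_i\ne0}e^{-\ell}\le1$ for every $i$. Then there is $\xi\in\{\pm1\}^m$, with zero sum if $m$ is even, such that every test in the family satisfies
\[
|\ip\xi y|\le\eta\,|\supp y|+\eta^{-1}\big(\ell+\log(16/\eta^2)\big).
\]
\end{lemma}

\paragraph{Step 2: greedy approximation.} A \emph{state} is a pair $(V,h)$ with $h\in\R^m$ and $\supp h\subset V\subset[m]$. Fix $\theta\in\Theta$. A \emph{model} assigns to each state a number $\Psi$ and a vector $G\in\R^m$ such that $\Psi(\emptyset,0)=0$, $\Psi(V,h)\ge\frac12h^TA_\theta h$, and
\begin{equation}\label{eq:model}
\Psi(V\cup\{a\},h+\alpha e_a)\le\Psi(V,h)+\alpha\,G_a(V,h)+6p\alpha^2
\end{equation}
for all $a\in[m]$ and $\alpha\in\R$. The simplest example is the \emph{quadratic model} $\Psi=\frac12h^TA_\theta h$, $G=A_\theta h$.

\begin{lemma}\label{lem:greedy}
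Let $v^TA_\theta^{-1}v=E$. Let $t_k=2^{-k}t_0>0$ and $\alpha_k=t_k/(12p)$ for $0\le k<L$, and let $D_0\subset\dots\subset D_{L-1}\subset[m]$. For any model there are states $(V_k,\alpha_kz_k)$, with $V_k\subset D_k$ and $z_k\in\Z^m$, such that
\[
|v_i-G_i(V_k,\alpha_kz_k)|\le t_k\quad\text{for $i\in D_k$},\qquad \alpha_k^2\|z_k\|_2^2\le4E .
\]
Moreover, there are numbers $M_k\ge\max\{|V_k|,\|z_k\|_1\}$ with $M_{k+1}\ge2M_k$ and $\sum_kM_kt_k^2\le24pE$.
\end{lemma}

\begin{proof}
Start from $(\emptyset,0)$. In round $k$, as long as some $a\in D_k$ has $|v_a-G_a|>t_k$, add $a$ to $V$ and add $\alpha_k\operatorname{sign}(v_a-G_a)e_a$ to $h$. By \eqref{eq:model}, each update raises $\ip vh-\Psi$ by at least $\alpha_kt_k-6p\alpha_k^2=t_k^2/(24p)$.

This quantity starts at zero and never exceeds $\ip vh-\frac12h^TA_\theta h\le E/2$. So round $k$ ends after finitely many updates, say $n_k$, and $\sum_kn_kt_k^2\le12pE$. Take the state at the end of round $k$, and put $M_k=\sum_{l\le k}2^{k-l}n_l$. Finally, $h^TA_\theta h\le2\ip vh$ holds throughout, which gives $\|h\|_2^2\le h^TA_\theta h\le4E$.
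\end{proof}

\paragraph{Step 3: a local model.} Call $i$ and $a$ \emph{adjacent} if $\max_j|[A_j]_{ia}|>1/s$. Every index is adjacent to itself. The rows of $A_j$ have Euclidean norm at most $B$, so each index is adjacent to at most $\Delta$ indices. For $c\subset[m]$, let $\bar c$ be the set of indices adjacent to some element of $c$.

Write $A_j=S_j+W_j$, where $S_j$ keeps the entries at adjacent pairs. Then $W_j$ has zero diagonal and entries of size at most $1/s$, and its operator norm is at most $B+2\Delta\le3\Delta$. If $h\ne0$ has at most $s$ nonzero entries, then $|h^TW_jh|<\|h\|_2^2$. Thus the principal submatrices of $S_j$ of order at most $s$ are positive definite.

Call a set \emph{linked} if it is connected under the relation of having a common adjacent index. The \emph{clusters} of $V$ are its maximal linked subsets. The sets $\bar c$ of distinct clusters are disjoint. Let $q(h)\in\R^J$ have the entries $q_j(h)=h^TS_jh$. For a linked set $c$ and a vector $h$ supported in $c$, define
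\[
\psi(c,h):=\begin{cases}\frac12\|q(h)\|_p,&|c|<s,\\[2pt] \frac12h^TS_\theta h,&|c|\ge s,\end{cases}
\qquad
g(c,h):=\begin{cases}\sum_j\big(\frac{q_j(h)}{\|q(h)\|_p}\big)^{p-1}S_jh,&|c|<s,\\[2pt] S_\theta h,&|c|\ge s,\end{cases}
\]
with $g(c,0)=0$. The vector $g(c,h)$ is supported in $\bar c$ and is positively homogeneous in $h$. It does not depend on $\theta$ when $|c|<s$. In both cases $\psi(c,h)\ge\frac12h^TS_\theta h$.

\begin{lemma}\label{lem:local}
Let $c$ range over the clusters of $V$, and let $h_c$ be the restriction of $h$ to $c$. Then
\[
\Psi=\sum_c\psi(c,h_c)+\tfrac12h^TW_\theta h,\qquad G=\sum_cg(c,h_c)+W_\theta h
\]
is a model.
\end{lemma}

\begin{proof}
Since $h^TS_\theta h=\sum_ch_c^TS_\theta h_c$, we have $\Psi\ge\frac12h^TA_\theta h$. Now add $\alpha e_a$ to $h$. The term $\frac12h^TW_\theta h$ changes by exactly $\alpha[W_\theta h]_a$.

Let $c$ be the unique cluster with $a\in\bar c$, or $c=\emptyset$ if there is none. The new cluster $c'$ of $a$ consists of $c\cup\{a\}$ and some other old clusters $c_1,\dots,c_r$. No index of $c_i$ is adjacent to $c\cup\{a\}$ or to another $c_l$. Hence
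\[
q(h_{c'}+\alpha e_a)=q(h_c+\alpha e_a)+\sum_iq(h_{c_i}).
\]
If $|c|\ge s$, this gives \eqref{eq:model} at once, with remainder at most $\alpha^2$.

Suppose that $|c|<s$, and put $F(\alpha)=\|q(h_c+\alpha e_a)\|_p$. Then
\[
\psi(c',h_{c'}+\alpha e_a)\le\tfrac12F(\alpha)+\sum_i\psi(c_i,h_{c_i}).
\]
This follows from the triangle inequality if $|c'|<s$, and from $\sum_j\theta_jq_j\le\|q\|_p$ otherwise. We have $\frac12F(0)=\psi(c,h_c)$ and $\frac12F'(0)=g(c,h_c)_a$, so it remains to show that $F''\le24p$.

If $h_c$ is a multiple of $e_a$, then $F$ is quadratic with $F''\le4J^{1/p}\le4e$. Otherwise each $q_j=q_j(h_c+\alpha e_a)$ is positive, because $S_j$ is positive definite on $c\cup\{a\}$. For the same reason $(q_j')^2\le8q_j$, and also $q_j''\le4$. By H\"older's inequality,
\[
F''\le F^{1-p}\sum_j\big((p-1)q_j^{p-2}(q_j')^2+q_j^{p-1}q_j''\big)\le8pF^{1-p}\sum_jq_j^{p-1}\le8pJ^{1/p}\le24p .\qedhere
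\]
\end{proof}

\paragraph{Step 4: containers.} The term $W_\theta h$ is not local. However, the indices at which it is large can be covered using a much sparser vector. For $\tilde z\in\Z^m$, put
\[
D_\theta(\tilde z):=\big\{i\;\big|\;|[W_\theta\tilde z]_i|\ge1/(2s)\big\}.
\]
The next lemma is also proved in Appendix~\ref{app:prob}.

\begin{lemma}\label{lem:container}
For each $z\in\Z^m$ there are $\tilde z_1,\dots,\tilde z_R\in\Z^m$ with $\|\tilde z_b\|_1\le2\|z\|_1/s$, all equal to zero if $\|z\|_1\le s$, with the following property. The set $\bigcup_bD_\theta(\tilde z_b)$ has at most $216Rs^2\Delta^2\|z\|_2^2$ elements, and it misses at most $3\cdot4^{-L}m$ of the indices $i$ with $|[W_\theta z]_i|>1$.
\end{lemma}

\paragraph{Step 5: the tests.} Let $\phi(u):=\min\{u^2,1\}-\min\{u^2,1/4\}$. This function takes values in $[0,1]$, is $2$-Lipschitz, and vanishes for $|u|\le1/2$. Put
\[
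\gamma:=\frac\eta{12p},\qquad\Gamma_1:=72\Delta^4,\qquad\Gamma_2:=2\cdot10^5\,LRs^2\Delta^2p^2 .
\]
Both $\log\Gamma_1$ and $\log\Gamma_2$ are at most $C\log\Gamma$.

A \emph{local test} is specified by a nonempty linked set $c$, a vector $z\in\Z^c$ and, only if $|c|\ge s$, an element $\theta\in\Theta$. Its vector is $\phi(\gamma g(c,z))$ and its cost is $|c|\log\Gamma_1+\|z\|_1$.

Fix an index $i$. At most $\Delta^{4r}$ linked sets of size $r$ have $i\in\bar c$, as one sees by walking around a spanning tree. Also $\sum_{z\in\Z^c}e^{-\|z\|_1}\le3^r$, and $|\Theta|\le8^r$ when $r\ge s$. Therefore
\begin{equation}\label{eq:load}
\sum_{\text{local tests with }i\in\bar c}e^{-\ell}\le\sum_{r\ge1}\Big(\frac{24\Delta^4}{\Gamma_1}\Big)^r=\frac12 .
\end{equation}

A \emph{global test} is specified by the following data:
\begin{itemize}
\item an element $\theta\in\Theta$;
\item vectors $\tilde z_1,\dots,\tilde z_{RL}\in\Z^m$, which determine $D=\bigcup_bD_\theta(\tilde z_b)$;
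\item a vector $z'\in\Z^D$;
\item a set $\mathcal L$ of local tests whose sets $\bar c$ are disjoint and all meet $D$.
\end{itemize}
Its vector equals $\phi(\gamma A_\theta z')$ on $D$, and equals the sum of the members of $\mathcal L$ off $D$. Its cost is
\[
1+3J+\sum_b\big(2L\|\tilde z_b\|_1+3e^{-2L}m\big)+\|z'\|_1\log\Gamma_2+\sum_{\mathcal L}(\ell+\log\Gamma_2)+\frac{4|D|}{\Gamma_2}.
\]
For $\rho\le1/3$ we have $\sum_{z\in\Z^r}\rho^{\|z\|_1}\le e^{3\rho r}$. By \eqref{eq:load}, we also have $\sum_{\mathcal L}\prod(e^{-\ell}/\Gamma_2)\le e^{|D|/(2\Gamma_2)}$. Now sum over $\mathcal L$, then $z'$, then the $\tilde z_b$, then $\theta$. We find that the sum of $e^{-\text{cost}}$ over all global tests is at most $1/e$.

Thus Lemma~\ref{lem:lll} applies to the local and global tests together. Let $\xi$ be the resulting signs. They do not depend on $v$ or $T$.

\paragraph{Step 6: decomposing a vector into tests.} Fix $v$ and $T$, and let $\theta$ attain $E=E(v)$. Put $u_k=2^{-k}T$ and $t_k=\eta u_k$, so that $\alpha_k=\gamma u_k$. Then
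\begin{equation}\label{eq:levels}
\min\{v^2,T^2\}=\sum_{k=0}^{L-1}u_k^2\,\phi(v/u_k)+\min\{v^2,4^{-L}T^2\}.
\end{equation}

Apply Lemma~\ref{lem:greedy} to the model of Lemma~\ref{lem:local}, with all the sets equal to $[m]$. This gives $V_k$, $z_k$ and $M_k$. Apply Lemma~\ref{lem:container} to each $z_k$. Let $U_k$ be the set of missed indices, and let $D_k$ be the union of the containers of $z_0,\dots,z_k$. Since $\|z_l\|_2^2\le576p^2E/t_l^2$, the choice of $\Gamma_2$ gives
\begin{equation}\label{eq:D}
\sum_kt_k^2|D_k|\le\Gamma_2E,\qquad |U_k|\le3\cdot4^{-L}m .
\end{equation}

Next apply Lemma~\ref{lem:greedy} to the quadratic model and the sets $D_k$. This gives $z_k'\in\Z^{D_k}$ and $M_k'$. With $c$ ranging over the clusters of $V_k$, define
\[
\widehat v_k:=\alpha_kA_\theta z_k'\ \text{ on }D_k,\qquad \widehat v_k:=\alpha_k\sum_cg(c,(z_k)_c)\ \text{ off }D_k .
\]
Off $D_k\cup U_k$ we have $\alpha_k|W_\theta z_k|\le\alpha_k\le t_k$. Hence $|v-\widehat v_k|\le2t_k$ off $U_k$.

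The vector $\phi(\widehat v_k/u_k)$ is a sum of tests with disjoint supports. There is one local test for each cluster with $\bar c\cap D_k=\emptyset$. If $D_k\ne\emptyset$, there is also one global test, whose set $\mathcal L$ consists of the remaining clusters. Its list of vectors $\tilde z_b$ comes from the levels $0,\dots,k$ and is padded with zeros.

We bound the costs of these tests. The clusters together cost at most $CM_k\log\Gamma$. If $D_k\ne\emptyset$, then $\|z_l\|_1>s$ for some $l\le k$, so that $J\le s\le M_k$. Moreover,
\[
2L\sum_b\|\tilde z_b\|_1\le\frac{4LR}s\sum_{l\le k}M_l\le400M_k,\qquad 3RLe^{-2L}m\le C4^{-L}m .
\]
At most $2M_k$ tests are used. So the sum $\Lambda_k$ of the quantities $\ell+\log(16/\eta^2)$ over these tests satisfies
\begin{equation}\label{eq:cost}
\Lambda_k\le C(M_k+M_k')\log\Gamma+4|D_k|/\Gamma_2+C4^{-L}m .
\end{equation}

Let $F_k=\{i\mid|v_i|>u_k/4\}$. Because $\eta\le1/8$, both $\phi(v/u_k)$ and $\phi(\widehat v_k/u_k)$ vanish off $F_k\cup U_k$. On $F_k\setminus U_k$ they differ by at most $4\eta$. Lemma~\ref{lem:lll} therefore gives
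\[
|\ip\xi{\phi(v/u_k)}|\le5\eta|F_k|+2|U_k|+\Lambda_k/\eta .
\]
Multiply by $u_k^2=t_k^2/\eta^2$ and sum over $k$. We have
\[
\sum_ku_k^2|F_k|\le22\|v\|_2^2,\qquad\sum_kt_k^2(M_k+M_k')\le48pE .
\]
Together with \eqref{eq:levels}, \eqref{eq:D} and \eqref{eq:cost}, this proves the proposition. \qed

\subsection{Proof of Proposition~\ref{prop:frac}}

Let $\xi$ be given by Proposition~\ref{prop:sign} with $L=\lceil C_2J/\eta^2\rceil$, where $C_2$ is a large universal constant. Let $C_0$ be the constant in that proposition. Note that $\log\Gamma\le C\log(JB/\eta)$. Put
\[
Q_\theta:=\eta I+\eta^{-3}\log(2J)\log\Gamma\cdot A_\theta^{-1},\qquad C_1:=C_0+3 .
\]
Consider the semidefinite program
\[
\max\big\{\ip\xi{\xi'}\;\big|\;\xi'\in[-1,1]^m,\ \ \pm\diag(\xi')\preceq C_1Q_\theta\text{ for all }\theta\in\Theta\big\}.
\]
We claim that its value is at least $(1-\eta/2)m$. Given this, a maximizer has $\|\xi-\xi'\|_1\le\eta m/2$. So at least half of its coordinates are within $\eta$ of $\xi_i$. Rounding those to $\xi_i$ changes $\sum_i\xi_i'v_i^2$ by at most $\eta\|v\|_2^2$, and the proposition follows.

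Let $\nu$ range over the $r_0\le2\cdot8^J$ pairs $(\theta,\pm)$. Since $\xi'=0$ is strictly feasible, the value equals the infimum of $\|\xi-y\|_1+C_1\mathcal E$ over matrices $Y_\nu\succeq0$. Here $y^\nu$ is the diagonal of $Y_\nu$, and
\[
y:=\sum_\nu\pm y^\nu,\qquad\mathcal E:=\sum_\nu\tr(Q_\theta Y_\nu).
\]
We may assume that $\mathcal E\le m$. The vector $\bar y=\sum_\nu y^\nu$ satisfies $\eta\|\bar y\|_1\le\mathcal E$.

Put $\Xi=r_0/\eta^2$. Among the numbers $\tau=4\eta^{-2}\Xi^r$ with $0\le r<\lceil1/\eta\rceil$, choose one for which the coordinates of $\bar y$ lying in $(\tau,\Xi\tau]$ sum to at most $\eta\|\bar y\|_1$. Let $Z=\{i\mid\bar y_i>\tau\}$, so that $|Z|\le\eta m/4$. Put $T^2=\tau/\eta$ and
\[
\tilde y^\nu:=\ex\min\{v^2,T^2\},\qquad v\sim N(0,Y_\nu).
\]

For $i\notin Z$ we have $0\le y_i^\nu-\tilde y_i^\nu\le\ex v_i^4/(4T^2)\le\eta y_i^\nu$. For $i\in Z$ we have $\sum_\nu\tilde y_i^\nu\le\min\{\bar y_i,r_0T^2\}$, and $r_0T^2=\eta\Xi\tau$. By the choice of $\tau$, it follows that $\sum_{i\in Z}\sum_\nu\tilde y_i^\nu\le2\eta\|\bar y\|_1$. Taking expectations in Proposition~\ref{prop:sign}, we obtain
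\[
\Big|\sum_{i\notin Z}\xi_iy_i\Big|\le\sum_\nu|\ip\xi{\tilde y^\nu}|+3\eta\|\bar y\|_1\le C_1\mathcal E+C_0r_0\eta^{-1}4^{-L}T^2m .
\]
Since $\log(r_0T^2/\eta^2)\le CJ/\eta^2$, the last term is at most $\eta m/4$ when $C_2$ is large. Hence
\[
\|\xi-y\|_1\ge\sum_{i\notin Z}\xi_i(\xi_i-y_i)\ge(1-\eta/2)m-C_1\mathcal E ,
\]
which proves the claim. \qed

\section{Conclusion}

One set of $n$ nodes can serve $J$ bounded kernels and their convex combinations with additive error of order $\log^2(2J)/n$, and this order is optimal. Monotone kernels on the torus are built from polylogarithmically many frequency blocks. For them, the price of not knowing the kernel is therefore at most a factor of order $(\log\log n)^2$ in the number of nodes.

Several questions remain open. We do not know whether $O(N)$ points suffice in \eqref{eq:mz} for fixed $d\ge2$, since Theorem~\ref{thm:lower} concerns other kernels. We do not know whether the cancellation condition in \eqref{eq:FJ}, or the factor $\log(en)$ in Theorem~\ref{thm:upper}(b), can be dropped. Finally, our proof shows that the nodes exist but gives no efficient construction.

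\appendix

\section{Analysis of Fourier-type kernels}\label{app:fourier}

We prove Corollary~\ref{cor:fourier}. Let $a_0=0$ and $a_{r+1}=a_r+\lfloor a_r/d\rfloor+1$. Partition $\Z$ into the intervals $[a_r,a_{r+1})$ and their reflections. A \emph{block} is a product of $d$ such intervals. Let $f_Q$ be the projection of $f$ onto the frequencies in a block $Q$, and define
\[
\|f\|_\A:=\sum_Q|Q|^{1/2}\|f_Q\|_{L^2},\qquad\Q(f):=\|f\|_{L^2}^2+\frac1N\|f\|_\A^2 .
\]
We shall find $n$ points such that, whenever $\|f\|_\A<\infty$,
\begin{equation}\label{eq:besov}
\big|\|f\|_n^2-\|f\|_{L^2}^2\big|\le\tfrac1{16}\Q(f).
\end{equation}

\paragraph{Deduction of the corollary.} Enlarge a finite lower set, one coordinate at a time, to the union of the blocks that it meets. At each stage the set stays lower, and each nonempty fibre is an interval containing $0$ that grows by a factor of at most $1+1/d$. So the cardinality grows by at most a factor $e$.

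Put $\omega_k=\min\{1,\zeta_k/\lambda\}$ and $\omega_Q=\max_{k\in Q}\omega_k$. Applying the previous observation to the sets $\{\omega>t\}$ and integrating over $t$ gives $\sum_Q|Q|\omega_Q\le2eN$. By the Cauchy--Schwarz inequality,
\[
\|f\|_\A^2\le2eN\sum_{Q:\,\omega_Q>0}\frac{\|f_Q\|_{L^2}^2}{\omega_Q}\le2eN\big(\|f\|_{L^2}^2+\lambda\|f\|_{\Hil_\zeta}^2\big).
\]
Since $1+2e<8$, the bound \eqref{eq:besov} implies \eqref{eq:fourier}.

\paragraph{Reduction to a lattice.} Let $\tau>0$ be a small universal constant. Put $N_1=\lceil N/\tau^2\rceil$ and $b=4dN_1+1$, and choose a prime $M\in(b^d,2b^d]$. Let $z=(1,b,\dots,b^{d-1})$, and let $\PP'$ be uniform on the $M$ points $lz/M$ modulo $1$.

Write $h(Q)$ for the longest side of $Q$. The blocks with $h(Q)<N_1$ lie in the cube $[-2dN_1,2dN_1]^d$. On this cube the map $k\mapsto k\cdot z \bmod M$ is injective, so the norms of $L^2(\PP')$ and $L^2$ agree for these frequencies.

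Now let $Q$ be any block. Fixing all coordinates but the longest, we see that each value of this map is taken at most $2|Q|/\min\{h(Q),M\}$ times on $Q$. Hence
\begin{equation}\label{eq:alias}
\|f_Q\|_{L^2(\PP')}^2\le\frac2{\min\{h(Q),M\}}\,|Q|\,\|f_Q\|_{L^2}^2 .
\end{equation}
It follows that the part of $f$ in the blocks with $h(Q)\ge N_1$ has norm at most $\sqrt{2/N_1}\,\|f\|_\A$, both in $L^2(\PP')$ and in $L^2$. Therefore
\begin{equation}\label{eq:lattice}
\big|\|f\|_{L^2(\PP')}^2-\|f\|_{L^2}^2\big|\le C\tau\Q(f).
\end{equation}

\paragraph{Application of Theorem~\ref{thm:upper}.} On the lattice, use the kernel $|Q|^{-1}\sum_{k\in Q}e^{2\pi\mathrm ik\cdot(x-y)}$ for each block with $h(Q)<M$. The norm of $f_Q$ in its RKHS is at most $|Q|^{1/2}\|f_Q\|_{L^2}$. Collect the remaining blocks into one component, and use for it the kernel $\mathbf 1\{x=y\}$. Its norm is $\sqrt M\,\|\cdot\|_{L^2(\PP')}$. By \eqref{eq:alias}, this decomposition satisfies
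\[
\sum_j\|f_j\|_{\Hil_j}\le\sqrt2\,\|f\|_\A,\qquad\sum_j\|f_j\|_{L^2(\PP')}^2\le2\Q(f).
\]

Because $a_{r+1}\ge(1+1/d)a_r$, the number of kernels is $J\le(Cd\log(dM))^d$. Thus $\log(2J)\le C\ell_0$, where $\ell_0=d\log(d\log8N)$. Write $n=\varrho N\ell_0^2$. Then $\log\log(en)\le C(\ell_0+\log\varrho)$, so the hypothesis of Theorem~\ref{thm:upper}(b) holds with $\eta=\tau$ and $\delta=1$ once $\varrho$ is a large enough constant. The resulting points satisfy $|\|f\|_n^2-\|f\|_{L^2(\PP')}^2|\le C\tau\Q(f)$. With \eqref{eq:lattice}, this gives \eqref{eq:besov} for small $\tau$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $a=\lfloor\frac14\log_2J\rfloor$, which we may assume large. Put $\mathbb G=\mathbb F_2^{4a}$, $q=a^22^{-a}/10$ and $m=q|\mathbb G|$. A \emph{flat} is an affine subspace of $\mathbb G$ of dimension $a$.

Let $X\subset\mathbb G$ contain each point independently with probability $q$. For $z\in\mathbb G$, let $Z_z$ count the flats through $z$ that contain no point of $X$ other than possibly $z$. Its mean $\mu$ does not depend on $z$.

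Let $D$ be the dimension of the intersection of two independent uniform $a$-dimensional subspaces. Counting independent $r$-tuples in the first subspace gives $\Pr(D\ge r)\le2^{ar}2^{-3ar}$. For $1\le r\le a$ we have $2q2^r\le ar/5$. Hence
\[
\frac{\operatorname{Var}Z_z}{\mu^2}=\ex(1-q)^{-(2^D-1)}-1\le\sum_{r\ge1}4^{-ar}e^{ar/5}\le3^{-a}.
\]
The expected number of flats disjoint from $X$ is at most $2^{3a}\mu$. By the inequalities of Chebyshev and Markov, the following hold together with probability at least $1/2$:
\begin{itemize}
\item[(i)] $|X|\ge m/2$;
\item[(ii)] $Z_z\ge\mu/2$ for all but at most $m/16$ points $z$;
\item[(iii)] at most $4\cdot2^{3a}\mu$ flats are disjoint from $X$.
\end{itemize}

Each set $X$ with these properties has probability at most $q^{m/2}$. So the number of such sets is at least
\[
\tfrac12q^{-m/2}>(4e/q)^{m/4}\ge\sum_{i\le m/4}\binom{|\mathbb G|}i .
\]
By the Sauer--Shelah lemma, there is $\mathcal I\subset\mathbb G$ with $|\mathcal I|=\lceil m/4\rceil$ such that every subset of $\mathcal I$ equals $X\cap\mathcal I$ for one of these $X$.

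Let $Y\subset\mathcal I$ have at most $|\mathcal I|/2$ points, and choose such an $X$ with $X\cap\mathcal I=Y$. At least $m/16$ points $z\in\mathcal I\setminus Y$ have $Z_z\ge\mu/2$. By double counting with (iii), some flat $F$ disjoint from $Y$ satisfies
\begin{equation}\label{eq:flat}
|F\cap\mathcal I|\ge\frac{(m/16)(\mu/2)}{4\cdot2^{3a}\mu}=\frac{a^2}{1280}.
\end{equation}

Now let $\X$ be the disjoint union of $\lceil2n/|\mathcal I|\rceil$ copies of $\mathcal I$, with the uniform measure. Since $|\mathcal I|\le J\le n$, we have $|\X|\le3n$. For each character $\chi$ of $\mathbb G$, let $\K_\chi(x,y)=\chi(x)\chi(y)$ if $x$ and $y$ lie in the same copy, and $0$ otherwise. Repeat kernels if necessary to obtain $J$ of them.

Given $n$ nodes, some copy contains at most $|\mathcal I|/2$ of them. Let $Y$ be the set of these nodes, and let $f$ be the indicator of $F\cap\mathcal I$ in that copy. Then $\|f\|_\Phi=0$, and $\|f\|_{L^2}^2\ge a^2/(3840n)$ by \eqref{eq:flat}.

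The indicator of $F$ is an average of $2^{3a}$ signed characters. This gives a decomposition with $\sum_\chi\|f_\chi\|_{\Hil_\chi}\le1$ and
\[
\sum_\chi\|f_\chi\|_{L^2}^2=\frac{2^{-3a}|\mathcal I|}{|\X|}\le\frac{a^2}{20|\X|}\le64\|f\|_{L^2}^2 .
\]
Thus $f\in\F_J$ when $J\ge64$. \qed

\section{Two probabilistic lemmas}\label{app:prob}

\begin{proof}[Proof of Lemma~\ref{lem:lll}]
We use the Lov\'asz local lemma \cite{AS} in the following form. Suppose that finitely many events are determined by independent variables, and that each is assigned a number $\pi\in[0,1)$. Suppose that the probability of each event is at most $\pi\prod(1-\pi')$, where the product runs over the other events sharing a variable with it. Then with positive probability none of the events occurs.

There are finitely many sign vectors, so we may assume that the family of tests is finite. Pair up the coordinates, leaving one alone if $m$ is odd. Give the two members of each pair opposite random signs, independently for different pairs.

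Consider a test with $|\supp y|=r\ge1$. Then $\ip\xi y$ is a Rademacher sum with at most $r$ nonzero coefficients, all in $[-1,1]$. By Hoeffding's inequality, the asserted bound fails with probability at most $\pi e^{-\eta^2r/2}$, where $\pi=\eta^2e^{-\ell}/8$. The tests that share a pair with this one have $\sum\pi'\le\eta^2r/4$. Hence $\prod(1-\pi')\ge e^{-\eta^2r/2}$, and the local lemma applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:container}]
If $\|z\|_1\le s$, no index has $|[W_\theta z]_i|>1$, and we take all the vectors to be zero. Otherwise let $r=\lceil\|z\|_1/s\rceil\le2\|z\|_1/s$. Let $\tilde z$ be the sum of $r$ independent vectors, each equal to $\operatorname{sign}(z_a)e_a$ with probability $|z_a|/\|z\|_1$.

Since $r\le\|z\|_1\le\|z\|_2^2$, we have $\ex\|\tilde z\|_2^2\le r+\|z\|_2^2\le2\|z\|_2^2$. Therefore
\[
\ex|D_\theta(\tilde z)|\le4s^2\,\ex\|W_\theta\tilde z\|_2^2\le72s^2\Delta^2\|z\|_2^2 .
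\]

Suppose that $|[W_\theta z]_i|>1$. Then $Y=s[W_\theta\tilde z]_i$ is a sum of independent terms in $[-1,1]$, and its mean $\mu$ satisfies $|\mu|\ge1$. If $\sigma^2$ is its variance, then
\[
\ex Y^4\le8(\mu^4+3\sigma^4+4\sigma^2)\le24(\ex Y^2)^2 .
\]
The Paley--Zygmund inequality gives $\Pr(|Y|\ge1/2)\ge1/50$. That is, $i\in D_\theta(\tilde z)$ with probability at least $1/50$.

Take $R=100L$ independent copies of $\tilde z$. The expected number of missed indices is at most $e^{-2L}m\le4^{-L}m$. By Markov's inequality, there is an outcome in which this number and the size of the union are both at most three times their means.
\end{proof}

\end{document}
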